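\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Vb}{V^{\mathrm b}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Expanding translates of curves: a short proof]{Expanding
translates of curves: a short proof of Shah's equidistribution theorem}
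\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shah determined the limit distribution, in a homogeneous space, of an
analytic curve that lies in no affine hyperplane of $\R^k$ and is
stretched at arbitrary rates in the coordinate directions. He inferred
that Minkowski's multiplicative version of Dirichlet's theorem admits
no improvement at almost every point of the curve.

We give a short proof of both results in full generality. Apart from
the standard theorems of Ratner and of Dani and Margulis, one needs a
statement about representations of $\SL(k+1,\R)$. We derive it from the
Bruhat decomposition and one differentiation, with no induction on the
rates and no appeal to the case of equal rates.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi\in\R^k$ and let $N_1,\dots,N_k$ be positive integers. For
$\kappa=1$, Minkowski's theorem on linear forms provides a nonzero
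integer solution to each of the two systems
\begin{align}
\abs{p+q_1\xi_1+\dots+q_k\xi_k}&\le \kappa(N_1\cdots N_k)\inv,
&\abs{q_j}&\le\kappa N_j, \label{eq:A}\\
\abs{p_j-q\xi_j}&\le\kappa N_j\inv,
&\abs{q}&\le\kappa N_1\cdots N_k, \label{eq:B}
\end{align}
where $1\le j\le k$. The case $N_1=\dots=N_k$ is Dirichlet's theorem.
Davenport and Schmidt \cite{DS2} found that for almost every $\xi$ no
$\kappa<1$ works for all large $N_1=\dots=N_k$, and Kleinbock and Weiss
\cite{KW} treated unequal $N_j$. For points on curves, the first
results \cite{DS1,Baker,KW} excluded only small values of $\kappa$.
Shah excluded all $\kappa<1$, first for equal $N_j$ \cite{Sh09b} and
then in general \cite{Sh10}.

Throughout, intervals are compact and have positive length, and
$\phi:I\to\R^k$ is an analytic map on an interval \emph{whose image
lies in no proper affine subspace}. By analyticity, a proper affine
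subspace then contains $\phi(s)$ for only finitely many $s$.

\begin{theorem}[Shah]\label{thm:D}
Let $\cN$ be an infinite set of $k$-tuples of positive integers. For
almost every $s\in I$ and every $0<\kappa<1$, there are infinitely many
$(N_1,\dots,N_k)\in\cN$ for which neither \eqref{eq:A} nor \eqref{eq:B},
with $\xi=\phi(s)$, has a nonzero integer solution.
\end{theorem}

\subsection{Limit distribution of translated curves}

Let $G=\SL(k+1,\R)$, with rows and columns numbered $0,\dots,k$. For
row vectors $\tau,\xi\in\R^k$ put
\[
a_\tau=\diag(e^{\tau_1+\dots+\tau_k},e^{-\tau_1},\dots,e^{-\tau_k}),
\qquad
u(\xi)=\begin{pmatrix}1&\xi\\0&I_k\end{pmatrix}.
\]
Fix $1\le m\le k$ and a sequence
$\tau_i=(\tau_{i,1},\dots,\tau_{i,k})$, $i\ge1$, such that
\[
\tau_{i,1}\ge\dots\ge\tau_{i,k}\ge0,\qquad \tau_{i,m}\to\infty,\qquad
\tau_{i,j}\to\tau(j)<\infty\quad(j>m).
\]
Put $\tau_0=(0,\dots,0,\tau(m+1),\dots,\tau(k))$ and
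\[
Q=\left\{\begin{pmatrix}g&*\\0&I_{k-m}\end{pmatrix}:
g\in\SL(m+1,\R)\right\}\subset G.
\]
Our purpose is to give a short proof of the main theorem of
\cite{Sh10}.

\begin{theorem}[Shah]\label{thm:main}
Let $\Lambda$ be a lattice in a Lie group $L$, let $\rho:G\to L$ be a
continuous homomorphism, and let $x_0\in L/\Lambda$. Let $H$ be minimal
among the closed subgroups of $L$ which contain $\rho(Q)$ and whose
orbit through $x_0$ is closed and carries an invariant probability
measure. Denote this measure on $Hx_0$ by $\mu_H$. Then every bounded
continuous function $f$ on $L/\Lambda$ satisfies
\begin{equation}\label{eq:main}
\lim_{i\to\infty}\frac1{\abs I}\int_I
f\bigl(\rho(a_{\tau_i}u(\phi(s)))x_0\bigr)\,ds
=\int f(\rho(a_{\tau_0})x)\,d\mu_H(x).
\end{equation}
\end{theorem}

\subsection{Comparison with earlier proofs}

The theory of unipotent flows reduces Theorem~\ref{thm:main} to a
linear statement, Proposition~\ref{prop:linear} below, and the
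difficulty lies in that statement. In \cite{Sh10} the coordinates of
$\tau_i$ are sorted into layers according to their growth. An induction
on the layers leads to the Basic Lemma of \cite{Sh09b} and its
refinements on stabilizers, and a further argument produces invariance
under $Q$. Shah and P.~Yang \cite{SY22} gave a second proof. It also
covers smooth curves and shrinking arcs, which we do not consider, and
it rests on a finer analysis of weights adapted to the osculating flag.
For translates by a one-parameter group, P.~Yang \cite{Y20} developed a
general approach through Kempf's theory of instability.

We prove the linear statement from scratch. For $m=k$ we take $k$
chords of the curve as coordinate axes. One application of the Bruhat
decomposition accounts for this change of coordinates and replaces the
layers and the induction. The chords are chosen in general position
with the tangent, so that one differentiation replaces the study of
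stabilizers. The case $m<k$ then follows because a counterexample would
give an affine relation among the coordinates of $\phi$. Only weight
spaces, complete reducibility and elementary $\mathfrak{sl}_2$-theory
are used besides. Layers are not needed in the dynamical part either.

We quote Ratner's theorems and the nondivergence and linearization
criteria of Dani and Margulis for analytic curves
(Propositions~\ref{prop:nondiv} and~\ref{prop:lin}). These tools
predate \cite{Sh10} and are quoted there too. They hold for degenerate
curves as well, and they do not involve the sequence $\tau_i$.

\subsection{Sources of the ideas}

The dynamical scheme, including the twisting of the curve and the
argument of \S\ref{sec:inv}, comes from Shah's papers
\cite{Sh09a,Sh09b,Sh10}. So do the use of chords as coordinates and the
use of the tangent in the linear problem. The conclusion of
Lemma~\ref{lem:reflect} is a step in the proof of his Basic Lemma
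\cite[\S4]{Sh09b}. Factoring a unipotent matrix through a Weyl element
and following an extreme weight is a device of Shah and L.~Yang
\cite{SY20} and of \cite[\S2]{SY22}. A triangular change of frame along
the curve also occurs in \cite{SY22}. The Bruhat decomposition is
applied to the contracted subspace, together with Kempf's theorem, in
\cite[\S2]{Y20}. Our contribution is the short argument of
\S\ref{sec:linear} built from these ingredients.

\section{Derivation of Theorem~\ref{thm:D} from Theorem~\ref{thm:main}}

We use Dani's correspondence as in \cite{KW,Sh10}. After permuting the
coordinates, we find distinct elements $(N_{i,1},\dots,N_{i,k})$ of
$\cN$ and an $m\ge1$ such that $N_{i,1}\ge\dots\ge N_{i,k}$,
$N_{i,m}\to\infty$, and $N_{i,j}=M_j$ is independent of $i$ for $j>m$.
Put $M_j=1$ for $j\le m$ and $\tau_{i,j}=\log N_{i,j}$. Then
$\tau_0=(\log M_1,\dots,\log M_k)$. Take $L=G$, $\rho=\mathrm{id}$ and
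$\Lambda=\SL(k+1,\Z)$. View $L/\Lambda$ as the space of unimodular
lattices, and let $x_0=\Z^{k+1}$.

It suffices to treat countably many $\kappa$ tending to $1$, so fix
$\kappa<1$. Let $\cU$ be the open set of lattices $\Delta$ such that
neither $\Delta$ nor its dual has a nonzero point in
$[-\kappa,\kappa]^{k+1}$. Both systems are insoluble for the $i$-th
tuple exactly when $a_{\tau_i}u(\xi)x_0\in\cU$.

We claim that $a_{\tau_0}u(\zeta)x_0\in\cU$ for
$\zeta_j=(M_1\cdots M_j)\inv$. Consider the two systems with
$\xi=\zeta$ and $N_j=M_j$. In \eqref{eq:A}, the integer
\[
pM_1\cdots M_k+q_1M_2\cdots M_k+\dots+q_{k-1}M_k+q_k
\]
must vanish. Since $\abs{q_j}<M_j$, divisibility gives successively
$q_k=0,\dots,q_1=0$ and $p=0$. In \eqref{eq:B} we get successively
$q=M_1p_1$, $p_1=M_2p_2$, \dots, $p_{k-1}=M_kp_k$. Since
$\abs q<M_1\cdots M_k$, all these integers vanish. This proves the
claim.

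As $u(\zeta)x_0\in Hx_0$, we have
$\delta:=\mu_H(a_{\tau_0}\inv\cU)>0$. Let $Y_r$ be the set of $s\in I$
such that $a_{\tau_i}u(\phi(s))x_0\notin\cU$ for all $i\ge r$.
Theorem~\ref{thm:main}, applied to any subinterval $J$, gives
$\abs{Y_r\cap J}\le(1-\delta)\abs J$. By Lebesgue's density theorem
every $Y_r$ is null. \qed

\section{No escape of mass}\label{sec:nondiv}

\subsection{Conventions}

We turn to Theorem~\ref{thm:main}. We may assume that $\rho$ is
nontrivial. Let $\pi:L\to X=L/\Lambda$ be the quotient map. After
conjugating $\Lambda$ we have $x_0=\pi(e)$. The group $G$ acts through
$\rho$ on $X$ and on the $L$-module
$V_L=\bigoplus_{d\ge1}\bigwedge^d\Lie(L)$, and we omit $\rho$ from the
notation for these actions. All representations are real, finite
dimensional and normed. A subset of a representation is \emph{locally
finite} if its bounded subsets are finite. Put
\[
a_i=a_{(\tau_{i,1},\dots,\tau_{i,m},0,\dots,0)}.
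\]
Then $a_iu(\phi(s))\in Q$ and $a_{\tau_i}a_i\inv\to a_{\tau_0}$. Our
hypotheses persist when we pass to a subsequence or to a subinterval
of~$I$.

\subsection{The Dani--Margulis criterion}

The following form of the nondivergence theorem of \cite{DM91,KM} is
\cite[Propositions~3.2 and~3.4]{Sh09b}. The set $\Sigma$ is a finite
union of $\Lambda$-orbits.

\begin{proposition}\label{prop:nondiv}
There is a locally finite set $\Sigma\subset V_L\smallsetminus\{0\}$
with the following property. For all $\epsilon,R>0$ there is a compact
set $K\subset X$ such that, for each $g\in G$, either
$\sup_{s\in I}\norm{gu(\phi(s))v}<R$ for some $v\in\Sigma$, or
\[
\abs{\{s\in I:gu(\phi(s))x_0\in K\}}\ge(1-\epsilon)\abs I .
\]
\end{proposition}

\begin{theorem}\label{thm:tight}
For every $\epsilon>0$ there is a compact set $K\subset X$ such that
$\abs{\{s\in I:a_iu(\phi(s))x_0\in K\}}\ge(1-\epsilon)\abs I$ for all
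large $i$.
\end{theorem}

\begin{proof}
Choose $R>0$ with $\norm v\ge R$ for all $v\in\Sigma$, and take $K$
from Proposition~\ref{prop:nondiv}. If the assertion fails, then along
a subsequence there are $v_i\in\Sigma$ with
$\sup_s\norm{a_iu(\phi(s))v_i}<R$. By Corollary~\ref{cor:linear},
proved independently in the next section, some $v_i$ is fixed by $Q$.
Then $\norm{v_i}<R$, a contradiction.
\end{proof}

\section{Bounded translates of curves in linear representations}
\label{sec:linear}

\subsection{Notation}

Let $Z$ be the group of block diagonal matrices $z=\diag(c,A)$ with
$A\in\GL(k,\R)$ and $c=(\det A)\inv$. We have
\[
zu(\xi)z\inv=u(z\cdot\xi),\qquad\text{where } z\cdot\xi=c\,\xi A\inv .
\]
Let $B$ be the group of upper triangular matrices in $Z$. Since
$\tau_{i,1}\ge\dots\ge\tau_{i,m}\ge0$,
\begin{equation}\label{eq:Bbdd}
\abs{(a_iba_i\inv)_{lj}}\le\abs{b_{lj}}\qquad(b\in B,\ 0\le l,j\le k).
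\end{equation}
We write $E_{lj}$ for the matrix units and $e_1,\dots,e_k$ for the
standard basis of $\R^k$.

Let $V$ be a representation of $G$. It is the direct sum of its weight
spaces $V_\lambda$, where $\lambda=(\lambda_0,\dots,\lambda_k)$ is
normalized by $\sum\lambda_j=0$, and
$\diag(e^{t_0},\dots,e^{t_k})\in G$ acts on $V_\lambda$ by
$\exp(\sum\lambda_jt_j)$. The \emph{weights of a vector} are those
$\lambda$ for which its $V_\lambda$-component is nonzero. For $l\ne j$,
the element $E_{lj}\in\Lie(G)$ raises $\lambda_l$ by $1$ and lowers
$\lambda_j$ by $1$. A monomial matrix permutes the coordinates of the
weights. The element $a_i$ acts on $V_\lambda$ by the scalar
\begin{equation}\label{eq:scalar}
\exp\Bigl(\sum_{j=1}^m\tau_{i,j}(\lambda_0-\lambda_j)\Bigr).
\end{equation}
Hence
\[
\Vb=\{v\in V:\sup\nolimits_i\norm{a_iv}<\infty\}
\]
is a sum of weight spaces. By \eqref{eq:Bbdd} it is $B$-invariant.

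Let $V^d$ and $V^{\le d}$ be the sums of the $V_\lambda$ with
$\lambda_0=d$ and with $\lambda_0\le d$ respectively. They are
$Z$-invariant, because $Z$ commutes with $\diag(k,-1,\dots,-1)$.

\subsection{The linear statement}

\begin{proposition}\label{prop:linear}
If $v\in V$ and $u(\phi(s))v\in\Vb$ for all $s\in I$, then $Q$ fixes
$v$.
\end{proposition}

We use the Bruhat decomposition twice, first in $\SL(2,\R)$ and then
in~$Z$.

\begin{lemma}\label{lem:reflect}
Suppose that $x$ and $u(ce_j)x$ lie in $V^{\le d}$, where $c\ne0$. Then
every weight $\lambda$ of the $V^d$-component of $x$ satisfies
$\lambda_j\le d$.
\end{lemma}

\begin{proof}
Placed in the rows and columns $0$ and $j$, the identity
\[
\begin{pmatrix}1&c\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\c\inv&1\end{pmatrix}
\begin{pmatrix}0&c\\-c\inv&0\end{pmatrix}
\begin{pmatrix}1&0\\c\inv&1\end{pmatrix}
\]
reads $u(ce_j)=n\sigma n$, where $n=\exp(c\inv E_{j0})$ and $\sigma$
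exchanges $\lambda_0$ and $\lambda_j$. Since $E_{j0}$ lowers
$\lambda_0$, we have $\sigma nx=n\inv u(ce_j)x\in V^{\le d}$. So all
weights of $nx$ satisfy $\lambda_j\le d$. Finally, $nx$ and $x$ have
the same $V^d$-component.
\end{proof}

\begin{lemma}\label{lem:bruhat}
Let $z\in Z$ and $0\ne y\in z\Vb$. Then some weight $\lambda$ of $y$
becomes a weight occurring in $\Vb$ after a permutation of
$\lambda_1,\dots,\lambda_k$.
\end{lemma}

\begin{proof}
Write $z=n\sigma b$ with $n,b\in B$, $n$ unipotent, and $\sigma\in Z$
monomial. Then $n\inv y\in\sigma\Vb$. Take a weight $\lambda$ of $y$
that maximizes $\sum_j j\lambda_j$. Each $E_{lj}$ with $l<j$ lowers
this sum, so $\lambda$ is also a weight of $n\inv y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear} for $m=k$]
Here $Q=G$. By complete reducibility we may assume that $V$ has no
nonzero $G$-fixed vector. We suppose that $v\ne0$ and produce one.

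Put $v(s)=u(\phi(s))v$, and let $d$ be least such that
$v(s)\in V^{\le d}$ for all $s\in I$. The $V^d$-component of $v(s)$ is
nonzero on a nonempty open subset of $I$. Choose $s_0$ in this set with
$\xi_0:=\dot\phi(s_0)\ne0$. Then choose chords
$\xi_j=\phi(s_j)-\phi(s_0)$, $1\le j\le k$, such that
\begin{equation}\label{eq:general}
\text{any $k$ of the vectors $\xi_0,\xi_1,\dots,\xi_k$ are linearly
independent.}
\end{equation}
This can be done one chord at a time, since each has to avoid only
finitely many proper subspaces. Let $A$ be the matrix with rows
$\xi_1,\dots,\xi_k$ and let $z=\diag(c,A)\in Z$. Then
$z\cdot\xi_j=ce_j$ for $j\ge1$. By \eqref{eq:general}, all coordinates
of $\eta:=z\cdot\xi_0$ are nonzero.

Let $x=zv(s_0)$ and let $y$ be its $V^d$-component. As $z\inv y$ is the
$V^d$-component of $v(s_0)$, we have $0\ne y\in z\Vb$. The vectors $x$
and $u(ce_j)x=zv(s_j)$ lie in $V^{\le d}$. By Lemma~\ref{lem:reflect},
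\begin{equation}\label{eq:dominant}
\lambda_j\le\lambda_0=d\qquad
\text{for all $j$ and all weights $\lambda$ of $y$.}
\end{equation}
By Lemma~\ref{lem:bruhat}, some weight occurring in $\Vb$ also
satisfies $\lambda_j\le\lambda_0=d$ for all $j$. For this weight
\eqref{eq:scalar} is bounded, while every $\tau_{i,j}$ tends to
infinity. So all its coordinates equal $d$, and hence $d=0$. Now
\eqref{eq:dominant} and $\sum\lambda_j=0$ show that the only weight of
$y$ is $0$.

Differentiating $zv(s)=u(z\cdot(\phi(s)-\phi(s_0)))x\in V^{\le0}$ at
$s_0$ gives $\sum_j\eta_jE_{0j}x\in V^{\le0}$. Taking the
$V^1$-component, we get
\[
\eta_1E_{01}y+\dots+\eta_kE_{0k}y=0 .
\]
The terms lie in distinct weight spaces and $\eta_j\ne0$, so
$E_{0j}y=0$ for every $j\ge1$. Thus $y$ is a highest weight vector of
weight $0$ for the copy of $\mathfrak{sl}_2$ generated by $E_{0j}$ and
$E_{j0}$, and so $E_{j0}y=0$ too. These elements generate $\Lie(G)$.
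Hence $G$ fixes $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear} for $m<k$]
Let $G'\cong\SL(m+1,\R)$ be the upper left block of $Q$. It contains
all the $a_i$, and $\Lie(Q)$ is spanned by $\Lie(G')$ and the $E_{lj}$
with $l\le m<j$. Grade $V$ by the degree $\lambda_0+\dots+\lambda_m$.
Then $G'$ preserves degrees, and these $E_{lj}$ raise them by $1$.

Assume $v\neq0$, and let $v_r$ be its nonzero component of least degree
$r$. It is enough to show that $Q$ fixes $v_r$, for then $v-v_r$
satisfies the hypothesis and has fewer nonzero components. Put
$\bar\phi=(\phi_1,\dots,\phi_m,0,\dots,0)$. Every homogeneous component
of
\[
u(\phi(s))v=\exp\Bigl(\sum_{j>m}\phi_j(s)E_{0j}\Bigr)u(\bar\phi(s))v
\]
lies in $\Vb$. The component of degree $r$ is $u(\bar\phi(s))v_r$. By
the case already proved, applied to $G'$ and the curve
$(\phi_1,\dots,\phi_m)$, the group $G'$ fixes $v_r$. The component of
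degree $r+1$ is therefore
\begin{equation}\label{eq:next}
u(\bar\phi(s))v_{r+1}+\sum_{j>m}\phi_j(s)E_{0j}v_r\in\Vb .
\end{equation}

Suppose that for some $p>m$ the map
\[
\iota:\R^{m+1}\to V,\qquad
\iota(t_0,\dots,t_m)=\sum_{l=0}^m t_lE_{lp}v_r
\]
is nonzero. As $G'$ fixes $v_r$, this map is equivariant for the
standard action of $G'$ on $\R^{m+1}$, which is irreducible. So $\iota$
is injective, and by complete reducibility it has a $G'$-equivariant
left inverse $P$. Let $\ell:V\to\R$ be the $0$-th coordinate of $P$.
Then $\ell\circ a_i=e^{\tau_{i,1}+\dots+\tau_{i,m}}\ell$, so $\ell$
vanishes on $\Vb$. Write $Pv_{r+1}=(t_0,\dots,t_m)$ and apply $\ell$ to
\eqref{eq:next}:
\[
t_0+\sum_{l=1}^m t_l\phi_l(s)+\sum_{j>m}\ell(E_{0j}v_r)\phi_j(s)=0
\qquad(s\in I).
\]
The coefficient of $\phi_p$ is $1$, so $\phi(I)$ lies in an affine
hyperplane, a contradiction. Hence $E_{lp}v_r=0$ whenever $l\le m<p$,
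and $Q$ fixes $v_r$.
\end{proof}

\subsection{A consequence for locally finite sets}

\begin{corollary}\label{cor:linear}
Let $(v_i)$ be a sequence in a locally finite subset of $V$ such that
$\sup_i\norm{a_iu(\phi(s))v_i}<\infty$ for each $s\in I$. Then some
$v_i$ is fixed by $Q$.
\end{corollary}

\begin{proof}
If $(v_i)$ has a constant subsequence, apply
Proposition~\ref{prop:linear} along it. Otherwise
$\norm{v_i}\to\infty$. Along a subsequence, $w_i=v_i/\norm{v_i}$
converges to a unit vector $w$, and $a_iu(\phi(s))w_i\to0$ for each
$s$. If $\lambda$ is a weight of $u(\phi(s))w$, then the
$V_\lambda$-component of $u(\phi(s))w_i$ has a nonzero limit, so the
scalar \eqref{eq:scalar} tends to $0$. Thus $a_iu(\phi(s))w\to0$ for
each $s$. By Proposition~\ref{prop:linear}, $Q$ fixes $w$. But then
$a_iu(\phi(s))w=w\ne0$, a contradiction.
\end{proof}

\section{Unipotent invariance of the limit measures}\label{sec:inv}

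In this section and in \S\ref{subsec:singular} we assume that
$\dot\phi_1>0$ on $I$. Put $c(s)=\dot\phi_1(s)^{-1/2}$, and let $A(s)$
be the matrix $I_k$ with its first row replaced by $c(s)\dot\phi(s)$.
Then $z(s)=\diag(c(s),A(s))$ is analytic in $s$, lies in $B\cap Q$, and
satisfies $z(s)\cdot\dot\phi(s)=e_1$. Put
\[
\psi(s)=z(s)u(\phi(s)),\qquad z_i(s)=a_iz(s)a_i\inv .
\]
By \eqref{eq:Bbdd}, all the $z_i(s)$ lie in one compact subset of $Q$,
and
\begin{equation}\label{eq:twist}
a_i\psi(s)=z_i(s)\,a_iu(\phi(s))\in Q .
\end{equation}

Let $\nu_i$ be the image of normalized Lebesgue measure on $I$ under
$s\mapsto a_i\psi(s)x_0$. By Theorem~\ref{thm:tight} and
\eqref{eq:twist}, the sequence $(\nu_i)$ is tight, and its limit points
are probability measures on $Hx_0$. Let $W=\rho(u(\R e_1))$. This is a
nontrivial $\Ad$-unipotent one-parameter subgroup of $L$.

\begin{theorem}\label{thm:inv}
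Every limit point of $(\nu_i)$ is $W$-invariant.
\end{theorem}

\begin{proof}
By Taylor's formula, uniformly for $s,s+h\in I$,
\[
\psi(s+h)=b\,u(he_1+O(h^2))\,\psi(s),
\]
where $b=z(s+h)z(s)\inv=I_{k+1}+O(h)$ lies in $B$. By \eqref{eq:Bbdd},
$a_iba_i\inv=I_{k+1}+O(h)$ uniformly in $i$. Conjugating $u(\xi)$ by
$a_i$ multiplies the first coordinate of $\xi$ by
$\alpha_i=\exp(\tau_{i,1}+\sum_{j\le m}\tau_{i,j})\to\infty$, and the
other coordinates by positive factors at most $\alpha_i$. Fix $t\in\R$
and take $h=t/\alpha_i$. We obtain
\[
a_i\psi(s+t/\alpha_i)
=\bigl(I_{k+1}+O(\alpha_i\inv)\bigr)\,u(te_1)\,a_i\psi(s).
\]
Any $f\in C_c(X)$ is bounded and uniformly continuous, and the shift
$t/\alpha_i$ tends to $0$. Integrating over $s$ therefore gives
$\int f(u(te_1)x)\,d\nu_i(x)-\int f\,d\nu_i\to0$.
\end{proof}

\section{Ratner's theorems and identification of the limit}

Let $\sH$ be the set of nontrivial closed connected subgroups $F$ of
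$L$ such that $F\cap\Lambda$ is a lattice in $F$ and some
$\Ad_L$-unipotent one-parameter subgroup of $F$ acts ergodically on
$F/(F\cap\Lambda)$. For $F\in\sH$ the orbit $\pi(F)$ is closed. Let
$\mu_F$ be its invariant probability measure, and put
\[
N(F)=\{g\in L:g\inv Wg\subset F\},\qquad
S(F)=\bigcup_{F'\in\sH,\ F'\subsetneq F}N(F').
\]

\begin{theorem}[Ratner \cite{R1,R2}; see also {\cite[\S2]{MS}}]
\label{thm:Ratner}
\leavevmode
\begin{enumerate}
\item The set $\sH$ is countable. Every ergodic $W$-invariant
probability measure on $X$ equals $g\mu_F$ for some $F\in\sH$ and
$g\in N(F)$.
\item Let $U\subset L$ be generated by $\Ad$-unipotent one-parameter
subgroups. Then $\overline{Ux_0}$ is the orbit of a closed connected
subgroup containing $U$, and it carries a probability measure invariant
under that subgroup.
\end{enumerate}
\end{theorem}

For $x\in X$ and closed subgroups $F_1,F_2$ of $L$ with $F_1$
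connected,
\begin{equation}\label{eq:orbits}
F_1x\subset F_2x\quad\Longrightarrow\quad F_1\subset F_2 .
\end{equation}
Indeed, $F_1$ is then covered by countably many cosets of $F_2$, so
$F_1\cap F_2$ is open in $F_1$ by Baire's theorem. In particular, the
subgroup given by Theorem~\ref{thm:Ratner}(2) for $U=\rho(Q)$ lies in
$H$, and by minimality it equals $H$. Thus $H$ is connected and
$Hx_0=\overline{Qx_0}$.

\subsection{Avoidance of singular sets}\label{subsec:singular}

For $F\in\sH$ choose a nonzero vector
$p_F\in\bigwedge^{\dim F}\Lie(F)\subset V_L$. The orbit $\Lambda p_F$
is locally finite \cite[Theorem~3.4]{DM93}. Let $w_0=d\rho(E_{01})$,
which spans $\Lie(W)$. The next statement is the linearization theorem
of Dani and Margulis \cite{DM93} in its form for analytic curves. See
\cite[\S4]{Sh09a}, and for general $L$ see \cite{Sh09b},
\cite[\S3]{SY20} and \cite[\S5]{Y20}. It uses only the analyticity
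of~$\psi$.

\begin{proposition}\label{prop:lin}
Let $F\in\sH$, let $C\subset N(F)\smallsetminus S(F)$ be compact, and
let $\epsilon>0$. There is a compact set
$D\subset\{v\in V_L:v\wedge w_0=0\}$ with the following property. For
every neighbourhood $\Phi$ of $D$ in $V_L$ there is an open set
$\cO\supset\pi(C)$ in $X$ such that, for each $g\in G$, either
$g\psi(I)v\subset\Phi$ for some $v\in\Lambda p_F$, or
\[
\abs{\{s\in I:g\psi(s)x_0\in\cO\}}\le\epsilon\abs I .
\]
\end{proposition}

\begin{theorem}\label{thm:twisted}
The measures $\nu_i$ converge to $\mu_H$.
\end{theorem}

\begin{proof}
By tightness we may assume that $\nu_i\to\nu$, and we must show that
$\nu=\mu_H$. By Theorems~\ref{thm:inv} and~\ref{thm:Ratner}(1), there
is $F\in\sH$ with $\nu(\pi(N(F)))>0$. Choose such an $F$ of least
dimension. We first show that $\dim F\ge\dim H$.

By the choice of $F$ we have $\nu(\pi(S(F)))=0$. So there are a compact
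set $C\subset N(F)\smallsetminus S(F)$ and an $\epsilon>0$ with
$\nu(\pi(C))>\epsilon$. Take $D$ from Proposition~\ref{prop:lin}. Since
$\Lambda p_F$ is locally finite, $D$ has a bounded neighbourhood $\Phi$
with $\Phi\cap\Lambda p_F\subset D$. The corresponding open set $\cO$
satisfies $\nu_i(\cO)>\epsilon$ for all large $i$. For these $i$ there
are therefore $v_i\in\Lambda p_F$ with $a_i\psi(I)v_i\subset\Phi$.

By \eqref{eq:twist} and Corollary~\ref{cor:linear}, one of these
vectors, say $v_i=\gamma p_F$, is fixed by $Q$. Then
$v_i=a_i\psi(s)v_i\in\Phi$. Hence $v_i\in D$, and so
$v_i\wedge w_0=0$. With $F_1=\gamma F\gamma\inv$, this says that
$\Lie(F_1)$ is normalized by $\rho(Q)$ and contains $w_0$. Thus
\[
\{Y\in\Lie(Q):d\rho(Y)\in\Lie(F_1)\}
\]
is an ideal of $\Lie(Q)$ containing $E_{01}$. It contains the simple
algebra $\mathfrak{sl}(m+1,\R)$, and hence all
$E_{lj}=[E_{ll'},E_{l'j}]$ with $l,l'\le m<j$ and $l\ne l'$. So it is
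all of $\Lie(Q)$, and $\rho(Q)\subset F_1$. The closed orbit
$F_1x_0=\gamma\pi(F)$ now contains $\overline{Qx_0}=Hx_0$. By
\eqref{eq:orbits} we get $H\subset F_1$, so $\dim F\ge\dim H$.

Consequently $\nu(\pi(N(F')))=0$ for every $F'\in\sH$ with
$\dim F'<\dim H$. A measure $g\mu_{F'}$ with $g\in N(F')$ is carried by
$\pi(N(F'))$. So almost every ergodic component of $\nu$ has the form
$g\mu_{F'}$ with $\dim F'\ge\dim H$, and has its support in $Hx_0$.
This support is an orbit of $gF'g\inv$, so $gF'g\inv\subset H$ by
\eqref{eq:orbits}. As $H$ is connected, the two groups are equal, and
the component is $\mu_H$. Therefore $\nu=\mu_H$.
\end{proof}

\subsection{Removal of the twist}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the asserted limit is a probability measure, we may take
$f\in C_c(X)$. The function $\dot\phi_1$ has finitely many zeros, so it
is enough to prove \eqref{eq:main} on intervals containing none of
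them. Reversing the parameter if necessary, we assume that
$\dot\phi_1>0$ on $I$. Theorem~\ref{thm:twisted} then applies to every
subinterval of $I$, with the same $\psi$.

It suffices to show that every subsequence has a further subsequence
along which \eqref{eq:main} holds. The entries of $z_i(s)$ are those of
$z(s)$ multiplied by numbers in $(0,1]$ that do not depend on $s$. So
we may assume that $z_i$ converges uniformly to a continuous map
$z_\infty:I\to Q$. By \eqref{eq:twist},
\[
a_{\tau_i}u(\phi(s))=g_i(s)\,a_i\psi(s),\qquad\text{where }
g_i(s)=a_{\tau_i}a_i\inv z_i(s)\inv ,
\]
and $g_i(s)$ converges uniformly to $g(s)=a_{\tau_0}z_\infty(s)\inv$.

Given $\epsilon>0$, divide $I$ into finitely many intervals $J$, with
points $s_J\in J$, such that $\abs{f(g_i(s)x)-f(g(s_J)x)}<\epsilon$ for
all $s\in J$, all $x\in X$ and all large $i$. By
Theorem~\ref{thm:twisted} and the $Q$-invariance of $\mu_H$,
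\begin{align*}
\lim_{i\to\infty}\frac1{\abs J}\int_J
f\bigl(g(s_J)a_i\psi(s)x_0\bigr)\,ds
&=\int f(g(s_J)x)\,d\mu_H(x)\\
&=\int f(a_{\tau_0}x)\,d\mu_H(x).
\end{align*}
Summing over $J$ with weights $\abs J/\abs I$ and letting
$\epsilon\to0$ gives \eqref{eq:main}.
\end{proof}

\end{document}
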